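\documentclass[10pt]{iopart}

\begin{document}

\title{Heisenberg frustrated magnets: an exact duality of the nonperturbative flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak first order transition of Heisenberg frustrated magnets is attributed to the annihilation of two fixed points below three dimensions. We show that, in the local potential approximation, the $O(3)\times O(2)$ flow has an {\it exact} duality exchanging noncollinear and collinear order, for every cut-off function, in every dimension and without field expansion. The two transitions thus have the same order and the same pseudo-critical exponents, although their topological defects differ. The duality also shows that the annihilating fixed points are not the regular continuation of those found near four dimensions. In the full theory it holds through fourth order in the anisotropy, at any isotropic coupling.
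\end{abstract}

\section{Introduction}

The order parameter of a stacked triangular antiferromagnet is a pair of $N$-component vectors, and the nature of its transition for $N=3$ has been disputed for decades. Delamotte, Mouhanna and Tissier \cite{DMT} gave the answer that now prevails. In a truncated nonperturbative renormalization group (RG), they found that the stable fixed point $C_+$ of the low-temperature expansion annihilates with an unstable one, $C_-$, at $d_c\simeq2.8$. The flow in $d=3$ is then slow, and the transition is weakly first order with nonuniversal effective exponents. They offered this annihilation as the reason why the expansions around $d=2$ and $d=4$ disagree, and asked whether topological defects cause it.

We add to this picture four results which require no numerical work.

{\it i)} For $N=3$, the local potential approximation (LPA) has an exact duality between noncollinear ({\it chiral}) and collinear ({\it sinusoidal}) order. It maps complete RG trajectories onto each other. The whole scenario, including the nonuniversal scaling, therefore extends to a second family of systems.

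{\it ii)} The annihilation found in the LPA is not specific to $Z_2$ vortices, since the dual system has different defects and the same flow.

{\it iii)} One annihilation is not enough to join the two perturbative regimes. A branch of fixed points connecting $d=4$ to $d_c$ at $N=3$ must pass through a second singular dimension.

{\it iv)} Without any approximation, isotropic observables violate the duality only at fifth order in the anisotropy.

We do not prove that a stable fixed point is absent in $d=3$, and we do not improve the numerical value of the critical number of components. On these points we rely on published calculations.

\section{Experimental and numerical contexts}

Both kinds of order occur for $N=3$. Chiral order is that of Heisenberg frustrated magnets and of the ferromagnetic spin-one Bose gas \cite{DD}. Its ground states form the manifold $SO(3)$. Sinusoidal order is that of the polar spin-one gas and of the planar phase of $^3$He \cite{DPV}. Its ground states form $(S^2\times S^1)/Z_2$. Simulations of chiral systems have been read as showing both first order \cite{Ngo} and continuous \cite{Nagano} transitions.

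A stable chiral fixed point is found for $N>N_c^+(d)$, and a stable sinusoidal one in a range of $N$ ending at $N_c^-(d)$. The early LPA value $N_c^+(3)\simeq4.7$ \cite{Zumbach} has been confirmed without field expansion \cite{YD}. Recent estimates are $5.96(19)$ from the six-loop $\epsilon$-expansion \cite{KKS}, $6.0(7)$ with second order derivative terms \cite{SDW}, and $6.06$ from the LPA with an exponential threshold function \cite{SC}. The last calculation also gives $N_c^-(3)=2.00$. Under gap assumptions, the conformal bootstrap gives $N_c^+(3)>3.78$ \cite{RRSV}. These works locate the two lines separately. To our knowledge, no exact relation between the two nonperturbative problems has been given.

\section{Field theoretical context}

\subsection{The Ginzburg-Landau-Wilson model}

Let $\phi$ be the $N\times2$ matrix with columns $\vec\phi_1,\vec\phi_2$. We write its singular values as $s_1=r\cos\theta$ and $s_2=r\sin\theta$, with $0\le\theta\le\pi/4$. The invariants of $O(N)\times O(2)$ are generated by
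\begin{equation}
r^2=\vec\phi_1^{\,2}+\vec\phi_2^{\,2},\qquad
F=r^4-8\left[\vec\phi_1^{\,2}\vec\phi_2^{\,2}-(\vec\phi_1\cdot\vec\phi_2)^2\right]=r^4\cos4\theta .
\end{equation}
The quartic $F$ is a Cartan-M\"unzner polynomial \cite{Munzner}. With the usual couplings $u$ and $v$ \cite{Kawamura,CPPV}, the bare potential is
\begin{equation}
V=\frac{m^2}{2}r^2+\frac{1}{4!}\left(\lambda r^4+\frac v4F\right),\qquad \lambda=u-\frac v4 .
\label{V}
\end{equation}
For $v>0$ it favors the chiral edge $\theta=\pi/4$, and for $v<0$ the sinusoidal edge $\theta=0$.

For $N=3$ and $d=4-\epsilon$, the one-loop equations \cite{Kawamura,CPPV} become
\begin{equation}
\beta_\lambda=-\epsilon\lambda+\frac73\lambda^2+\frac5{16}v^2,\qquad
\beta_v=v(-\epsilon+2\lambda).
\label{oneloop}
\end{equation}
They have exactly two zeros with $v\ne0$, both complex:
\begin{equation}
\lambda^*=\frac\epsilon2,\qquad v^*=\pm\frac{2i\epsilon}{\sqrt{15}} .
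\label{pert}
\end{equation}
At these points the Jacobian of (\ref{oneloop}) has eigenvalues $\epsilon$ and $\epsilon/3$.

\subsection{The approximate symmetry of the perturbative series}

Equations (\ref{oneloop}) are invariant under $v\to-v$ at fixed $\lambda$, that is, under $(u,v)\to(u-v/2,-v)$. De Prato, Pelissetto and Vicari \cite{DPV} noticed that this is an approximate symmetry of the high order series. They observed small violations, starting at three loops in the $\beta$-functions and at five loops in the functions giving $\eta$ and $\nu$. They also noted that it fails for the chirality exponent. They used it to relate a sinusoidal fixed point to the chiral one found by fixed-dimension resummation \cite{PRV,CPPV}; the existence of these fixed points is contested \cite{DMT,RRSV}.

Their observation is the closest antecedent of this work. It concerns two quartic couplings at finite loop order. We shall lift it to arbitrary potentials, identify a nonperturbative flow for which it is exact, and derive the pattern of its violations.

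\section{Effective average action approach}

In the LPA, the exact equation for the effective average action \cite{Wetterich} reduces to
\begin{equation}
\partial_tU_k=\hbox{Tr}\,f_k(U_k''),\qquad
f_k(z)=\frac12\int\frac{d^dq}{(2\pi)^d}\frac{\partial_tR_k(q)}{q^2+R_k(q)+z},
\label{flow}
\end{equation}
where $t=\ln k$, $R_k$ is the cut-off function and $U_k''$ is the Hessian of the potential. The form of $f_k$ will play no role, so the exponential function of \cite{SC} is also covered. We make no expansion of $U_k$ in the field. We define
\begin{equation}
({\cal D}U)(r,\theta)=U(r,\pi/4-\theta),
\end{equation}
which amounts to $F\to-F$. Smooth invariants are smooth functions of $r^2$ and $F$ \cite{Schwarz}, so ${\cal D}$ preserves smoothness. It also preserves the degree of polynomials. It is not a change of field variables, since for $N=3$ it exchanges two orbits which are not homeomorphic.

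\subsection{The duality}

{\it For $N=3$, if $U_k$ solves (\ref{flow}), so does ${\cal D}U_k$.}

To prove this we need the spectrum of $U''$, which is also used in polar form in \cite{SC}. Let $E_{ab}$ be the elementary matrices. By symmetry we may take $\phi=s_1E_{11}+s_2E_{22}$, and we first assume $s_1>s_2>0$. The reflections fixing $\phi$ force $\nabla U=U_1E_{11}+U_2E_{22}$, where $U_a=\partial U/\partial s_a$. Differentiating $\nabla U(e^{\tau A}\phi)=e^{\tau A}\nabla U(\phi)$ gives
\begin{equation}
U''(A\phi)=A\,\nabla U
\label{ward}
\end{equation}
for every generator $A$ of the symmetry group. We use two kinds of generators.

A rotation of row $a\le2$ with row $b\ge3$ gives $A\phi=s_aE_{ba}$. By (\ref{ward}) this is an eigenvector with eigenvalue $U_a/s_a$. There are $N-2$ of them for each $a$.

A rotation of rows 1 and 2, combined with a rotation of the columns by the same or the opposite angle, gives $A\phi=(s_1\mp s_2)(E_{21}\pm E_{12})$. The eigenvalue is $(U_1\mp U_2)/(s_1\mp s_2)$.

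These $2N-2$ directions span the orthogonal complement of the $(s_1,s_2)$ plane. On that plane $U''$ is the ordinary $2\times2$ Hessian, which we call $M$.

The four kinds of transverse eigenvalues have a common form. Put $\theta_j=j\pi/4$, with $j$ modulo 4, and introduce the linear forms $\ell_j=r\sin(\theta-\theta_j)$. Up to signs, they are $s_2$, $(s_1-s_2)/\sqrt2$, $s_1$ and $(s_1+s_2)/\sqrt2$. The eigenvalues are $\ell_j(\nabla U)/\ell_j(\phi)$, that is,
\begin{equation}
m_j[U]=\frac{\partial_rU}{r}+\cot(\theta-\theta_j)\,\frac{\partial_\theta U}{r^2}.
\label{mj}
\end{equation}
The flow is thus
\begin{equation}
\fl\qquad \partial_tU=\hbox{Tr}\,f_k(M)+(N-2)\left[f_k(m_0)+f_k(m_2)\right]+f_k(m_1)+f_k(m_3).
\label{polar}
\end{equation}

Now let $\theta'=\pi/4-\theta$. This reflection is an isometry of the plane, so it preserves the eigenvalues of $M$. It reverses $\partial_\theta$, and $\cot(\theta-\theta_j)=-\cot(\theta'-\theta_{1-j})$. Hence
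\begin{equation}
m_j[{\cal D}U](r,\theta)=m_{1-j}[U](r,\theta').
\label{swap}
\end{equation}
Even and odd values of $j$ are exchanged. Their multiplicities, $N-2$ and 1, agree precisely when $N=3$. In that case the spectrum of $({\cal D}U)''$ at $(r,\theta)$ is that of $U''$ at $(r,\theta')$. By continuity this also holds on the edges, and the statement follows. The terms generated by passing to dimensionless variables involve only $U$ and $r\partial_rU$, and commute with ${\cal D}$.

Taking the trace of the Hessian shows that the Laplacian $\Delta$ in field space commutes with ${\cal D}$. So does the map $U\mapsto|\nabla U|^2$. The local Polchinski equation is therefore self-dual too.

The duality is exact for a genuine statistical system, the hierarchical model \cite{Dyson}. Its recursion for the bounded single-site weight $w$ is
\begin{equation}
w(\phi)\longmapsto\int d^6y\,\gamma(y)\,w(c\phi+y)^b ,
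\end{equation}
where $\gamma$ is an isotropic Gaussian and $b,c>0$. Powers and dilations commute with ${\cal D}$. On invariant polynomials, convolution with $\gamma$ is a finite series in $\Delta$, so it commutes with ${\cal D}$ as well.

This extends to all weights by density. The measure on orbits is proportional to $\prod_j|\ell_j|\,r\,dr\,d\theta\propto r^5\sin4\theta\,dr\,d\theta$, so ${\cal D}$ is unitary on the invariant functions of $L^2(\gamma)$. Invariant polynomials are dense in that space. Finally, $(\gamma*w)(\phi)$ is a continuous functional of $w\in L^2(\gamma)$ at each $\phi$. Dual hierarchical models thus have equal partition functions in every volume and at every temperature.

\subsection{Fixed point structure}

From now on $N=3$. We call a real fixed point chiral or sinusoidal according to the edge that carries its minima. The map ${\cal D}$ exchanges the two kinds and intertwines their linearized flows on invariant perturbations. Therefore:

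{\it In every dimension, chiral and sinusoidal fixed points are in one-to-one correspondence. Partners have the same $\nu$, the same correction exponents and the same number of unstable directions.}

This includes any fixed point that cannot be reached from a perturbative limit.

The chirality exponent also has a partner. Consider perturbations $\delta U=Ph(r^2,F)$, where $P$ is a component of either
\begin{equation}
\vec\chi=\vec\phi_1\times\vec\phi_2\qquad\hbox{or}\qquad
Q=\left({\textstyle\frac12}(\vec\phi_1^{\,2}-\vec\phi_2^{\,2}),\ \vec\phi_1\cdot\vec\phi_2\right).
\end{equation}
At a diagonal $\phi$ only $\chi_3=\frac12r^2\sin2\theta$ and $Q_1=\frac12r^2\cos2\theta$ survive. By covariance it suffices to follow these components. Let $H(r,\theta)$ be the restriction of $\delta U$ to the plane.

The linearized flow is $\hbox{Tr}[f_k'(U'')\,\delta U'']$. Besides the planar Hessian of $H$, it involves only the diagonal elements of $\delta U''$ along the unit vectors $e_j\propto A_j\phi$, where $A_j$ are the generators used above. These elements follow from
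\begin{equation}
\frac{d^2}{d\tau^2}\delta U(e^{\tau A_j}\phi)\Big|_{\tau=0}
=\delta U''(A_j\phi,A_j\phi)+\nabla\delta U\cdot A_j^2\phi ,
\end{equation}
together with $A_j^2\phi=-|A_j\phi|^2\nabla\ell_j/\ell_j$.

For even $j$ we have $|A_j\phi|^2=\ell_j^2$; the rotation multiplies $\chi_3$ by $\cos\tau$ and fixes $Q_1$. For odd $j$ we have $|A_j\phi|^2=4\ell_j^2$; it fixes $\chi_3$ and multiplies $Q_1$ by $\cos2\tau$. Thus
\begin{equation}
\delta U''(e_j,e_j)=m_j[H]-\kappa_j\frac{H}{\ell_j^2}.
\end{equation}
For $\vec\chi$, $\kappa_j$ equals 1 for even $j$ and 0 for odd $j$. For $Q$ it is the reverse. The reflection exchanges both these parities and the functions $\chi_3$ and $Q_1$. {\it The spectrum of $\vec\chi$-type perturbations at a fixed point is therefore that of $Q$-type perturbations at its dual.} This explains why the chirality exponent alone does not show the symmetry.

We now take from numerical work \cite{DMT,YD,SDW} that $C_+$ exists in low dimension and annihilates with $C_-$ at some $d_c<3$. The value of $d_c$ depends on $f_k$. For each $f_k$, a stable sinusoidal fixed point must then exist just below {\it the same} $d_c$, and annihilate there. The boundaries of the chiral and sinusoidal second order regions thus meet exactly at $(N,d)=(3,d_c)$. If the latter boundary is the known line $N_c^-(d)$, that line must rise from about 2 at $d=3$ to 3 at $d_c$. Below $d_c$ there are two stable fixed points, whereas Michel's theorem allows only one near $d=4$ \cite{Michel}.

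This leads us to the connection with $d=4$. Above $d_c$ the annihilated fixed points become complex, and such points are the usual explanation of a slow flow \cite{GRZ}. It is natural to identify them with (\ref{pert}), but the duality obstructs this. Since the flow is real, it commutes with
\begin{equation}
{\cal J}U=\overline{{\cal D}U}.
\end{equation}
Each of the two points (\ref{pert}) is invariant under ${\cal J}$.

This invariance persists to all orders in $\epsilon$. Expand $U$ in the monomials $r^{2i}F^j$, of degree $2p=2i+4j$. The flow linearized at the Gaussian point is triangular, with diagonal entries $\pm[d-p(d-2)]$. At $d=4$ these vanish only for $p=2$. All other coefficients can thus be eliminated, order by order, in favor of $\lambda$ and $v$. The remaining equations are (\ref{oneloop}) at leading order, up to a real rescaling, and their Jacobian at (\ref{pert}) is invertible. Each leading term (\ref{pert}) therefore determines a unique formal series $U$. As ${\cal J}U$ is a solution with the same leading term, ${\cal J}U=U$.

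It follows that {\it $v^*$ is purely imaginary, and $\lambda^*$ is real, to all orders}. The exponent $\nu$ and the two leading correction exponents are real to all orders as well. Indeed they correspond to simple eigenvalues, real at leading order, of an operator commuting with ${\cal J}$. Any resummation that respects complex conjugation inherits these properties.

For a truncation at any finite degree in $\phi$, the implicit function theorem gives ${\cal J}U=U$ for the actual solution near $d=4$. For the untruncated equation, the same holds provided the leading behavior (\ref{pert}) determines the solution, which we assume in the next statement.

{\it Let $U_d$, $d_c\le d<4$, be a continuous family of complex fixed points which starts as (\ref{pert}) and ends at a real chiral fixed point. Then there is a dimension $d^*$, with $d_c<d^*<4$, at which two distinct fixed points merge.}

To see this, let $d^*$ be the infimum of those $d$ for which ${\cal J}U_{d'}=U_{d'}$ at all $d'\in[d,4)$. We have just seen that $d^*<4$. By continuity, ${\cal J}U_{d^*}=U_{d^*}$. A real ${\cal J}$-invariant potential is self-dual, and a chiral one is not, so $d^*>d_c$. By the definition of $d^*$, there are dimensions $d_n\to d^*$ with ${\cal J}U_{d_n}\ne U_{d_n}$. These are two distinct fixed points in the same dimension, and both tend to $U_{d^*}$. This proves the statement. In a finite truncation, the stability matrix must have a zero eigenvalue at $d^*$.

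A simple count shows what is missing from perturbation theory. Just above a generic annihilation at $d_c$ there are at least {\it four} complex fixed points: two near $C_+$ and two near its dual. The $\epsilon$-expansion has only two. So either the points responsible for the slow flow are not connected to (\ref{pert}) at fixed $N=3$, or they are connected through a second collision. In both cases the annihilation at $d_c$ is only part of the mismatch between the two expansions.

\subsection{The physics in $d=3$}

Take a bare potential $V$ and its dual, for example (\ref{V}) with opposite values of $v$. The temperature couples to $r^2$, which is self-dual. The solutions of (\ref{flow}) issuing from them are therefore dual at every scale and every temperature.

The same is true in an external field $h$, where the free energy density is
\begin{equation}
G(h)=\min_\phi\left[U_{k=0}(\phi)-\hbox{Tr}\,{}^th\phi\right].
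\end{equation}
By von Neumann's trace inequality, the maximum of $\hbox{Tr}\,{}^th\phi$ over an orbit is the scalar product of the two pairs of singular values. The minimum can thus be taken in the wedge $0\le\theta\le\pi/4$. The reflection is a linear isometry of this wedge, so the free energy of the dual system is ${\cal D}G$.

{\it In the LPA, dual systems have the same transition temperature, the same order of the transition, the same latent heat and the same modulus of the order parameter. They also have the same susceptibility and correlation length in the disordered phase.}

The last two quantities are fixed by $U''(0)$, which ${\cal D}$ leaves unchanged. All these equalities hold as functions of temperature. The effective exponents $\alpha$, $\beta$, $\gamma$ and $\nu$ are therefore equal over any fitting window. They are not universal, but each chiral model has a sinusoidal partner with exactly the same set. The slow flow and weak first order transition found for chiral magnets in the LPA \cite{Zumbach} must occur for sinusoidal order too. Conversely, a stable chiral fixed point that had escaped the numerical searches in $d=3$ would have a sinusoidal partner that had escaped them as well.

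This bears on the question about defects. The chiral manifold has $\pi_1=Z_2$ and $\pi_2=0$. The sinusoidal one has $\pi_1=Z$ and $\pi_2=Z$. The first supports $Z_2$ vortices, while the second supports integer-labelled vortices and point defects. Since their flows coincide, neither the annihilation nor the first order transition obtained in the LPA can be ascribed to the $Z_2$ character of the vortices. A role for line defects as such, present in both systems, is not excluded.

\subsection{Beyond the local potential approximation}

Derivative terms, including the field renormalization used in \cite{DMT}, need not respect the duality. A part of it nevertheless survives without approximation.

{\it Let a lattice Hamiltonian be $O(6)$-invariant except for a term $v\sum_xF(\phi_x)$. In any finite volume, the free energy and the averages of $O(6)$-invariant observables contain no term of order $v$ or $v^3$, whatever the isotropic couplings.}

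Write $F=T_{abcd}\phi_a\phi_b\phi_c\phi_d$, with $T$ symmetric and indices running over the six components. The invariant $\Delta F$ has degree two, so it is a multiple of $r^2$. It is also odd under ${\cal D}$. It therefore vanishes, and $T$ is traceless.

The coefficient of $v^n$ is the contraction of $n$ copies of $T$ with an $O(6)$-invariant tensor, hence with a sum of products of Kronecker symbols. Each term is a graph with $n$ four-valent vertices, and it vanishes if a line returns to its own vertex. This disposes of $n=1$. For $n=3$ the only remaining graph is the triangle with doubled sides. By Wick's theorem its value is a nonzero multiple of the Gaussian average of $F^3$, which is proportional to
\begin{equation}
\int_0^{\pi/4}\cos^34\theta\,\sin4\theta\,d\theta=0 .
\end{equation}
This proves the statement.

The same algebra applies to the RG functions of any $O(6)$-covariant scheme, in any dimension. The function $\beta_v$ is extracted by a contraction with one more $T$. Hence, {\it at every loop order}, the terms that violate the duality contain at least $v^4$ in $\beta_v$. They contain at least $v^5$ in $\beta_\lambda$, $\eta$ and $\nu^{-1}$. An $L$-loop term has degree $L+1$ in a $\beta$-function and degree $L$ in an exponent. We thus obtain the three-loop and five-loop thresholds observed in \cite{DPV}, together with cancellations at all higher orders.

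These can be checked on the three-dimensional series of \cite{DPV}, whose couplings are $f\propto u-v/2$ and $g\propto v/2$. The six-loop term of their function $\eta_t$ begins with
\begin{equation}
0.444686f^6+1.33406f^5g+4.19137f^4g^2+6.15931f^3g^3 .
\end{equation}
Substituting $f=\lambda-g/2$, the coefficient of $\lambda^3g^3$ is
\begin{equation}
{\textstyle\frac52}(1.33406-0.444686)-2(4.19137)+6.15931 ,
\end{equation}
which vanishes to the published accuracy, as required. The first allowed violation does not vanish, but it is small. The same substitution in the three-loop term of their $\beta_g$ gives $-0.0010\,g^4$, to be compared with $0.93\,\lambda^3g$.

\section{Conclusion}

At the level of the untruncated local potential, and in the hierarchical model, chiral and sinusoidal Heisenberg systems have the same thermodynamics. This carries the weak first order scenario, with its nonuniversal exponents, from frustrated magnets to collinear systems. It also shows that $Z_2$ vortices are not needed to produce that scenario. The duality further implies that an annihilation below three dimensions cannot be reached along a regular branch from the $\epsilon$-expansion at $N=3$.

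Two consequences can be tested with existing functional methods: the meeting of the two critical boundaries at $N=3$, and the second collision, whose dimension $d^*$ we have not determined. A proof that no stable fixed point exists in $d=3$ is still lacking, even in the LPA. For $N=3$, it would now settle the chiral and sinusoidal cases together.

\section*{References}

\begin{thebibliography}{99}
\bibitem{DMT} Delamotte B, Mouhanna D and Tissier M 2004 Frustrated magnets in three dimensions: a nonperturbative approach, cond-mat/0401499; 2004 {\it Phys. Rev.} B {\bf 69} 134413
\bibitem{DD} Debelhoir T and Dupuis N, arXiv:1512.02024 and arXiv:1608.01817
\bibitem{DPV} De Prato M, Pelissetto A and Vicari E, The normal-to-planar superfluid transition in $^3$He, cond-mat/0312362
\bibitem{Ngo} Ngo V T and Diep H T 2008 {\it Phys. Rev.} E {\bf 78} 031119
\bibitem{Nagano} Nagano Y, Uematsu K and Kawamura H 2019 {\it Phys. Rev.} B {\bf 100} 224430
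\bibitem{Zumbach} Zumbach G 1993 {\it Phys. Rev. Lett.} {\bf 71} 2421
\bibitem{YD} Yabunaka S and Delamotte B, arXiv:1604.01916 and arXiv:2409.17897
\bibitem{KKS} Kompaniets M V, Kudlis A and Sokolov A I 2020 {\it Nucl. Phys.} B {\bf 950} 114874
\bibitem{SDW} S\'anchez-Villalobos C A, Delamotte B and Wschebor N 2025 {\it Phys. Rev.} E {\bf 111} 034104
\bibitem{SC} S\'anchez-Villalobos C A and Codello A 2026 arXiv:2612.37802
\bibitem{RRSV} Reehorst M, Rychkov S, Sirois B and van Rees B C 2025 {\it SciPost Phys.} {\bf 18} 060
\bibitem{Munzner} M\"unzner H F 1980 {\it Math. Ann.} {\bf 251} 57
\bibitem{Kawamura} Kawamura H 1988 {\it Phys. Rev.} B {\bf 38} 4916
\bibitem{CPPV} Calabrese P, Parruccini P, Pelissetto A and Vicari E 2004 {\it Phys. Rev.} B {\bf 70} 174439
\bibitem{PRV} Pelissetto A, Rossi P and Vicari E 2001 {\it Phys. Rev.} B {\bf 63} 140414
\bibitem{Wetterich} Wetterich C 1993 {\it Phys. Lett.} B {\bf 301} 90
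\bibitem{Schwarz} Schwarz G W 1975 {\it Topology} {\bf 14} 63
\bibitem{Dyson} Dyson F J 1969 {\it Commun. Math. Phys.} {\bf 12} 91
\bibitem{Michel} Michel L 1984 {\it Phys. Rev.} B {\bf 29} 2777
\bibitem{GRZ} Gorbenko V, Rychkov S and Zan B 2018 {\it J. High Energy Phys.} JHEP10(2018)108
\end{thebibliography}

\end{document}
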